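\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Diag}{Diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Reversibility and rigidity for involutive walks]{Reversibility and rigidity for \\ involutive random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involutive walk on $\{0,\ldots,n-1\}$ moves from $x$ to $n-1-y$ for a random $y\le x$. Britnell and Wildon classified the globally reversible irreducible walks whose down-step matrix is diagonalized by Pascal's Triangle. They conjectured that ordinary reversibility is enough. They also conjectured that Pascal's Triangle diagonalizes every stochastic matrix with distinct eigenvalues and the global anti-diagonal eigenvalue property. We prove both conjectures in stronger forms. For the second, we factorize the polynomial defining the exceptional set in a theorem of Ochiai, Sasada, Shirai and Tsuboi. We then classify, with no further hypothesis, the globally reversible walks having the global anti-diagonal eigenvalue property. Finally we show that if repeated eigenvalues are allowed then there are other ergodic reversible walks with this property for every $n\ge5$, except possibly $n=8$.
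\end{abstract}

\maketitle

\section{Introduction}

Britnell and Wildon~\cite{BW} introduced involutive random walks and found three families of them that are reversible and whose eigenvalues can be read off the anti-diagonal of the transition matrix. Their main classification theorem is a converse, proved under two strong assumptions: the down-step matrix is a binomial transform, and every truncation of the walk is reversible. In this paper we show that ordinary reversibility can replace the second assumption, and that the first can be replaced by a condition on eigenvalues alone. In particular we prove the two conjectures stated in~\cite{BW}. We know of no earlier progress on either beyond the small cases checked there.

\subsubsection*{Setup}
Throughout, $N=n-1$ and $x^\star=N-x$. Matrices are real and are indexed from $0$. We write $e_x$ for a standard basis column vector, $J(n)$ for the permutation matrix of $\star$, and $L|_m$ for the top-left $m\times m$ submatrix of $L$.

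A \emph{down-step matrix} is a lower-triangular stochastic $n\times n$ matrix $H$. It defines the \emph{involutive walk} with transition matrix $P=HJ(n)$. We call $H$, $P$ and the walk \emph{reversible} if the detailed balance equations $\pi_xP_{xz}=\pi_zP_{zx}$ hold for a strictly positive distribution $\pi$. They are \emph{globally reversible} if $H|_m$ is reversible for every $m\le n$.

Let $B(n)_{xy}=\binom xy$. The \emph{binomial transform} of $\lambda=(\lambda_0,\ldots,\lambda_N)$ is $H^\lambda=B(n)\Diag(\lambda)B(n)^{-1}$, and we put $P^\lambda=H^\lambda J(n)$. The rows of $H^\lambda$ sum to $\lambda_0$, and by \cite[Lemma~2.2]{BW},
\begin{equation}\label{eq:entries}
H^\lambda_{xy}=\binom xy\sum_{e=0}^{x-y}(-1)^e\binom{x-y}{e}\lambda_{y+e}.
\end{equation}
We say that a down-step matrix $H$, or its walk, is \emph{binomially weighted} if $H$ is obtained by normalizing the rows of one of the following arrays, where $0\le y\le x\le N$:
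\begin{align*}
\gamma^{(a,b)}_{[y,x]}&=\binom{y+a}{y}\binom{x-y+b}{x-y}, && a,b>-1;\\
\gamma^{(c)}_{[y,x]}&=\binom xy c^{x-y}, && c>0;\\
\delta^{(a',b')}_{[y,x]}&=\binom{a'-1}{y}\binom{b'-1}{x-y}, && a',b'>1.
\end{align*}
In the last case we require $a'>N$, and either $b'>N$ or $b'\in\N$. These are the three families of~\cite{BW}.

\subsubsection*{Reversible binomial transforms}
Suppose that $n\ge3$, that $P^\lambda$ is stochastic, and that $0$ can be reached from every state. Theorem~1.8 of~\cite{BW} says that $P^\lambda$ is then globally reversible exactly when it is binomially weighted. Our first result needs neither the global hypothesis nor the hypothesis on $0$. It also covers distributions with zero entries.

Given $\theta\in\R$, write $(t)_d=t(t+\theta)\cdots(t+(d-1)\theta)$. Say that $\lambda$ has \emph{P\'olya type} if
\[ \lambda_d=(\mu)_d/(1)_d \quad\text{for } 0\le d\le N, \]
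where $0<\mu<1$ and $1+d\theta>0$ for $0\le d<N$. When non-negative, the rows of $H^\lambda$ are then the urn distributions of Eggenberger and P\'olya~\cite{EP}.

\begin{theorem}\label{thm:reversible}
Let $n\ge3$ and suppose that $P^\lambda$ is stochastic.
\begin{itemize}
\item[(i)] $P^\lambda$ is reversible if and only if it is binomially weighted or equal to $J(n)$.
\item[(ii)] $P^\lambda$ satisfies the detailed balance equations for some probability distribution if and only if $\lambda$ has P\'olya type or $\lambda_1=\cdots=\lambda_N$.
\end{itemize}
\end{theorem}

Part (i) is Conjecture~1.9 of~\cite{BW}, where it is checked by computer for $n\le8$. The proof of \cite[Theorem~1.8]{BW} is an induction on $n$, which is unavailable here. Instead we show that certain ratios formed from $\pi$ are in arithmetic progression. This step is a variant of W.~E.~Johnson's argument for his `sufficientness' postulate; see Zabell~\cite{Zabell}.

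\subsubsection*{The anti-diagonal eigenvalue property}
Let $L$ be lower-triangular with diagonal $\lambda$. We say that $L$ has the \emph{anti-diagonal eigenvalue property} if
\[ \det\bigl(XI-LJ(n)\bigr)=\prod_{d=0}^N\bigl(X-(-1)^d\lambda_d\bigr), \]
and that it has the \emph{global} property if this holds for every $L|_m$. These are the `weak' properties of Ochiai, Sasada, Shirai and Tsuboi~\cite{OSST}. The definition in~\cite{BW} also asks that $L$ be diagonalizable. Apart from Theorem~\ref{thm:exceptional}, our main results hold with either definition.

By \cite[Lemma~2.9]{OSST} or \cite[Lemma~2.1(iv)]{BW}, the matrix $U^\lambda=B(n)^{-1}P^\lambda B(n)$ is upper-triangular, with
\begin{equation}\label{eq:U}
U^\lambda_{xy}=(-1)^x\lambda_x\binom{N-x}{N-y}.
\end{equation}
So every binomial transform has the global property. The converse holds when $\lambda$ avoids the zeros of certain determinants: see \cite[Theorem~2.17]{OSST} and \cite[Theorem~2.4]{BW}. Both papers show that these determinants are not identically zero. We evaluate them. Define
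\[ g(\lambda_0,\ldots,\lambda_m)=\det(\lambda_0I-A),\qquad A=\bigl(H^\lambda_{x,m+1-z}\bigr)_{1\le x,z\le m}. \]
Thus $A$ is what remains of $P^{(\lambda_0,\ldots,\lambda_{m+1})}$ when its first and last rows and columns are deleted. For example $g(\lambda_0)=1$, $g(\lambda_0,\lambda_1)=\lambda_0-\lambda_1$ and
\[ g(\lambda_0,\lambda_1,\lambda_2)=\lambda_0^2-2\lambda_0\lambda_1+2\lambda_0\lambda_2-\lambda_1\lambda_2. \]

\begin{theorem}\label{thm:exceptional}
Let $\lambda\in\R^n$. Then $H^\lambda$ is the only lower-triangular matrix with diagonal $\lambda$ and the global anti-diagonal eigenvalue property if and only if
\[ g(\lambda_d,\lambda_{d+1},\ldots,\lambda_e)\neq0\quad\text{whenever } 0\le d<e\le n-2. \]
\end{theorem}

For instance, $g(1,\frac23,\frac14)=0$ accounts for the first matrix in \cite[Example~2.5]{BW}. In the stochastic case $A$ describes a walk that is killed on reaching the top state. This lets us control the factors and obtain the following rigidity theorem.

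\begin{theorem}\label{thm:rigid}
Let $L$ be a non-negative lower-triangular matrix with diagonal $\lambda$ and the global anti-diagonal eigenvalue property. Suppose that for each $x\in\{1,\ldots,N\}$,
\begin{equation}\label{eq:nondeg}
L_{x-1,x-1}\neq L_{xx}\quad\text{or}\quad L_{x,x-1}\neq0.
\end{equation}
Then $L=H^\lambda$ and $\lambda_0>\lambda_1>\cdots>\lambda_N$.
\end{theorem}

The case of a stochastic matrix with distinct eigenvalues is Conjecture~2.6 of~\cite{BW}, previously known for $n\le4$. (The global property is called `strong' in that statement.) The theorem also applies to every down-step matrix whose entries on and below the diagonal are positive.

\subsubsection*{Walks not assumed to be binomial transforms}
Together, Theorems~\ref{thm:reversible} and~\ref{thm:rigid} characterize the three families without reference to Pascal's Triangle.

\begin{corollary}\label{cor:main}
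Let $n\ge3$ and let $H$ be a down-step matrix satisfying~\eqref{eq:nondeg} for $1\le x\le n/2$. Then $H$ is reversible and has the global anti-diagonal eigenvalue property if and only if $H$ is binomially weighted.
\end{corollary}

For globally reversible walks we can dispense with~\eqref{eq:nondeg} too. Index the Kronecker product so that $(K\otimes I_k)_{kq+r,\,kq'+r}=K_{qq'}$ for $0\le r<k$.

\begin{theorem}\label{thm:global}
An $n\times n$ down-step matrix $H$ is globally reversible and has the global anti-diagonal eigenvalue property if and only if $H=(K\otimes I_k)|_n$, where $k$ is odd and $K$ is a binomially weighted down-step matrix of size $\lceil n/k\rceil$.
\end{theorem}

One might hope that irreducibility could replace~\eqref{eq:nondeg} in Corollary~\ref{cor:main}. This is false.

\begin{theorem}\label{thm:sharp}
If $n\in\{3,4\}$, every irreducible reversible involutive walk whose down-step matrix has the global anti-diagonal eigenvalue property is binomially weighted. If $n\ge5$ and $n\neq8$, there is an ergodic reversible involutive walk whose down-step matrix is diagonalizable and has the global anti-diagonal eigenvalue property, but is not a binomial transform.
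\end{theorem}

In our example for $n=6$, condition~\eqref{eq:nondeg} fails only at $x=n/2$. We have not decided the case $n=8$, and we do not classify the exceptional walks.

\subsubsection*{Outline}
Theorem~\ref{thm:reversible} is proved in \S\ref{sec:reversible}. Theorems~\ref{thm:exceptional} and~\ref{thm:rigid} are proved in \S\ref{sec:rigid}, which can be read independently. In \S\ref{sec:global} we deduce Corollary~\ref{cor:main} and Theorem~\ref{thm:global}. The examples for Theorem~\ref{thm:sharp} are constructed in \S\ref{sec:examples}.

\section{When is a binomial transform reversible?}\label{sec:reversible}

\subsection{Preliminaries}
It is convenient to count states down from the top. For $i,j\ge0$ with $i+j\le N$, put
\[ f(i,j)=\sum_{e=0}^{N-i-j}(-1)^e\binom{N-i-j}{e}\lambda_{j+e}. \]
By~\eqref{eq:entries}, $P^\lambda_{i^\star j^\star}=\binom{N-i}{j}f(i,j)$. We have $f(N-d,d)=\lambda_d$, and Pascal's rule gives
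\begin{equation}\label{eq:rec}
f(i+1,j)=f(i,j)+f(i,j+1)\quad\text{for } i+j<N.
\end{equation}
Iterating,
\begin{equation}\label{eq:iter}
f(i,j)=\sum_{\ell=0}^i\binom i\ell f(0,j+\ell).
\end{equation}
Set $w_i=\pi_{i^\star}/\binom Ni$. Since $\binom Ni\binom{N-i}{j}$ is symmetric in $i$ and $j$, the detailed balance equations become
\begin{equation}\label{eq:db}
w_if(i,j)=w_jf(j,i)\quad\text{for } i+j\le N.
\end{equation}

The next lemma treats the three families at once. For binomially weighted walks its content is in \cite[\S4, \S5]{BW}.

\begin{lemma}\label{lemma:polya}
If $\lambda$ has P\'olya type then $w_i=(\mu)_i(1)_{N-i}$ solves~\eqref{eq:db}, and $w_i$ has the same sign as $\lambda_i$. The binomially weighted down-step matrices are exactly the non-negative matrices $H^\lambda$ for which $\lambda$ has P\'olya type and $\lambda_N>0$. They are all reversible.
\end{lemma}

\begin{proof}
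We claim that
\[ f(i,j)=(\mu)_j(1-\mu)_{N-i-j}/(1)_{N-i}. \]
The right-hand side is correct when $i+j=N$. It satisfies~\eqref{eq:rec}, because $(\mu+j\theta)+(1-\mu+k\theta)=1+(j+k)\theta$. These two facts determine $f$, so the claim holds. The first assertion follows, as does
\[ H^\lambda_{xy}=\binom xy(\mu)_y(1-\mu)_{x-y}/(1)_x. \]

If $\theta>0$, this is the normalization of $\gamma^{(a,b)}$ with $a+1=\mu/\theta$ and $b+1=(1-\mu)/\theta$. If $\theta=0$, it is the normalization of $\gamma^{(c)}$ with $c=(1-\mu)/\mu$. If $\theta<0$, it is the normalization of $\delta^{(a',b')}$ with $a'-1=-\mu/\theta$ and $b'-1=-(1-\mu)/\theta$.

In the last case, $H^\lambda$ is non-negative with $\lambda_N>0$ if and only if $\binom{a'-1}{d}>0$ and $\binom{b'-1}{d}\ge0$ for all $d\le N$. This says that $a'>N$, and that $b'>N$ or $b'\in\N$. All the permitted parameters arise, since $a'>N$ and $b'>1$ imply $-1/\theta=a'+b'-2>N-1$. Finally, if $H^\lambda$ is non-negative and $\lambda_N>0$, then every $\lambda_i$ is positive, and hence so is every $w_i$.
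\end{proof}

\subsection{The support of a solution}
From now on in this section $n\ge3$ and $P^\lambda$ is stochastic. Let $S=\{j:f(0,j)>0\}$. Write $i\to j$ if $P^\lambda_{i^\star j^\star}>0$. By~\eqref{eq:iter},
\begin{equation}\label{eq:arrow}
i\to j\iff i+j\le N\text{ and }S\cap\{j,\ldots,j+i\}\neq\varnothing.
\end{equation}

\begin{lemma}\label{lemma:support}
Suppose that $S\not\subseteq\{0,N\}$ and that $w$ is a non-zero non-negative solution of~\eqref{eq:db}. Let $h=\max S$ and $m=\min(h,N-1)$. Then $w_i>0$ for $0\le i\le m$, and there is a path
\begin{equation}\label{eq:path}
0\to m\to1\to m-1\to2\to\cdots
\end{equation}
visiting each of $0,\ldots,m$ exactly once.
\end{lemma}

\begin{proof}
Let $C=\{i:w_i>0\}$. By~\eqref{eq:db}, if $i\in C$ and $i\to j$ then $j\in C$ and $j\to i$. Some such $j$ exists, so~\eqref{eq:arrow} shows that $i\le h$ for each $i\in C$. We shall prove that $0\in C$ and $m\in S$.

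Suppose that $h<N$. Then $m=h\in S$. If $i\in C$ is non-zero then $i\to h+1-i\to i-1$. Hence $0\in C$.

Suppose that $h=N$, and choose $s\in S$ with $0<s<N$. If $i\in C$ is non-zero then $i\to N-i\to\min(s,i-1)$. Hence again $0\in C$. Now
\[ 0\to s\to1\to N-1\to0. \]
Reversing the final step gives $0\to N-1$. Therefore $m=N-1\in S$.

Since $m\in S$ and $m<N$, we have $i\to j$ whenever $j\le m$ and $i+j\in\{m,m+1\}$. This gives the path. It starts in $C$, and so stays in $C$.
\end{proof}

\subsection{An arithmetic progression}

\begin{proposition}\label{prop:linear}
Under the hypotheses of Lemma~\ref{lemma:support}, $\lambda$ has P\'olya type.
\end{proposition}

\begin{proof}
By~\eqref{eq:db}, the function $\sigma(i,j)=w_if(i,j)$ is symmetric. So too is
\[ T(i,j)=\sigma(i,j)+\sigma(i+1,j)+\sigma(i,j+1), \]
defined for $i+j<N$. By~\eqref{eq:rec}, $T(i,j)=(w_i+w_{i+1})f(i+1,j)$. Put $u_i=w_{i+1}/(w_i+w_{i+1})$ for $0\le i\le m$. For $i,j\le m$ with $i+j<N$ we obtain
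\begin{equation}\label{eq:three}
\begin{gathered}
\sigma(i+1,j)=u_iT(i,j),\qquad \sigma(i,j+1)=u_jT(i,j),\\
\sigma(i,j)=(1-u_i-u_j)T(i,j).
\end{gathered}
\end{equation}
Here the second equation follows from the first by symmetry, and the third by subtraction.

Let $1\le i,j\le m$ and suppose that $i\to j$. By~\eqref{eq:three},
\[ (1-u_i-u_{j-1})\sigma(i,j)=u_{j-1}\sigma(i,j-1)=u_{i-1}u_{j-1}T(i-1,j-1). \]
The same holds with $i$ and $j$ interchanged, and the right-hand side is symmetric. As $\sigma(i,j)>0$, we get $u_i-u_{i-1}=u_j-u_{j-1}$. Following~\eqref{eq:path} from its second vertex, we see that these differences have a common value $\Delta$. Thus $u_i=u_0+i\Delta$ for $i\le m$. We use this formula to define $u_i$ for $i>m$.

For $i+j<N$, let
\begin{align*}
D(i,j)&=(1-u_i-u_j)f(i,j+1)-u_jf(i,j)\\
&=(1-u_i)f(i,j+1)-u_jf(i+1,j).
\end{align*}
If $j\le m$ then $D(0,j)=0$ by~\eqref{eq:three}. If $m<j<N$ then $j>h$, so $f(0,j)=f(0,j+1)=0$ and again $D(0,j)=0$. Using~\eqref{eq:rec} and $u_{i+1}+u_j=u_i+u_{j+1}$, we find that
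\[ D(i+1,j)=D(i,j)+D(i,j+1)\quad\text{for } i+j<N-1. \]
Therefore $D$ vanishes identically. Taking $(i,j)=(N-1-d,d)$ gives
\begin{equation}\label{eq:ratio}
(1-u_{N-1-d})\lambda_{d+1}=u_d\lambda_d\quad\text{for } 0\le d<N.
\end{equation}

Let $\mu=\lambda_1$ and $t=1-u_{N-1}$. Since $m\ge1$ we have $0<u_0<1$. The case $d=0$ reads $t\mu=u_0$, so $t>0$ and $\mu>0$. Also $1-\mu=f(N-1,0)>0$ by~\eqref{eq:arrow}. With $\theta=\Delta/t$, equation~\eqref{eq:ratio} becomes
\[ (1+d\theta)\lambda_{d+1}=(\mu+d\theta)\lambda_d. \]
Finally $1+(N-1)\theta=(1-u_0)/t>0$, so $1+d\theta>0$ for $0\le d<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reversible}]
By the definition of $f$ and~\eqref{eq:iter}, $S\subseteq\{0,N\}$ if and only if $\lambda_1=\cdots=\lambda_N$. In this case detailed balance holds for the distribution supported on $\{0,N\}$ with $\pi_0=\lambda_N\pi_N$. Part (ii) now follows from Lemma~\ref{lemma:polya} and Proposition~\ref{prop:linear}.

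The matrices listed in (i) are reversible. Conversely, let $P^\lambda$ be reversible. As $P^\lambda_{0N}=1$, we have $\lambda_N=P^\lambda_{N0}>0$. If $S\not\subseteq\{0,N\}$ then the walk is binomially weighted, by Proposition~\ref{prop:linear} and Lemma~\ref{lemma:polya}. Otherwise $0\not\to1$. Hence $1\not\to0$, and so $S=\{N\}$. By~\eqref{eq:iter} all the $\lambda_d$ are then equal, and $P^\lambda=J(n)$.
\end{proof}

\section{The exceptional set and proofs of Theorems~\ref{thm:exceptional} and~\ref{thm:rigid}}\label{sec:rigid}

\subsection{Changing the bottom row}
We begin, as do \cite{OSST} and~\cite{BW}, by expanding along the bottom row. Let $N\ge1$ and let $L$ be an $n\times n$ lower-triangular matrix with diagonal $\lambda$. Let $c(X)$ be the last column of $\adj\bigl(XI-LJ(n)\bigr)$. Its entries $c_0,\ldots,c_N$ are the cofactors of the bottom row, so they depend only on $L|_N$. For any row vector $\epsilon$,
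\begin{equation}\label{eq:rankone}
\det\bigl(XI-LJ(n)-e_N\epsilon\bigr)=\det\bigl(XI-LJ(n)\bigr)-\sum_{z=0}^N\epsilon_zc_z(X).
\end{equation}
Column $0$ of $LJ(n)$ vanishes outside the bottom row. Hence $c_1,\ldots,c_N$ lie in the span of $X,\ldots,X^N$. On the other hand $c_0(0)=\pm\lambda_0\cdots\lambda_{N-1}$. Let $F(L|_N)$ be the determinant of the matrix of coefficients of $X,\ldots,X^N$ in $c_1,\ldots,c_N$.

\begin{lemma}\label{lemma:extend}
Fix $L|_N$ and $\lambda_N$. If $F(L|_N)\neq0$, exactly one choice of $L_{N0},\ldots,L_{N,N-1}$ gives $L$ the anti-diagonal eigenvalue property, and this choice depends continuously on $L|_N$. If $F(L|_N)=0$, any such choice lies on a line of such choices.
\end{lemma}

\begin{proof}
Since $\det LJ(n)=\prod_d(-1)^d\lambda_d$, the characteristic polynomial always has the required constant term. By~\eqref{eq:rankone} with $\epsilon_0=0$, the conditions on the coefficients of $X,\ldots,X^N$ form a square linear system with determinant $\pm F(L|_N)$.
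\end{proof}

\subsection{The factorization}
The idea is that the bottom-right corners of $U^\lambda$ are again matrices of the same kind.

\begin{proposition}\label{prop:factor}
We have
\[ F\bigl(H^{(\lambda_0,\ldots,\lambda_{N-1})}\bigr)=\pm\prod_{d=0}^{N-2}g(\lambda_d,\ldots,\lambda_{N-1}). \]
\end{proposition}

\begin{proof}
Treat $\lambda_0,\ldots,\lambda_N$ as indeterminates, take $L=H^\lambda$, and put $t_d=(-1)^d\lambda_d$. Let $q^\lambda(X)$ be the top-right entry of $\adj(XI-U^\lambda)$. Since $B(n)e_N=e_N$, the last column of this adjugate is $\tilde c=B(n)^{-1}c$. In particular $q^\lambda=\tilde c_0=c_0$.

The vector $c(\lambda_0)$ lies in the kernel of $\lambda_0I-P^\lambda$. The eigenvalues $t_d$ are distinct, so this kernel is spanned by the all-ones vector. Therefore
\begin{equation}\label{eq:q}
q^\lambda(\lambda_0)=c_0(\lambda_0)=c_N(\lambda_0)=\lambda_0\,g(\lambda_0,\ldots,\lambda_{N-1}),
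\end{equation}
where the last step expands the principal minor $c_N$ along column $0$.

By~\eqref{eq:U}, the submatrix of $U^\lambda$ in rows and columns $d,\ldots,N$ is $(-1)^dU^{(\lambda_d,\ldots,\lambda_N)}$. Since $U^\lambda$ is upper-triangular, it follows that
\[ \tilde c_d(X)=\pm\,q^{(\lambda_d,\ldots,\lambda_N)}\bigl((-1)^dX\bigr)\prod_{i<d}(X-t_i), \]
where $q^{(\lambda_N)}=1$. So $\tilde c_d(t_e)=0$ for $e<d$. Applying~\eqref{eq:q} to each shifted sequence gives
\[ \det\bigl(\tilde c_d(t_e)\bigr)_{0\le d,e\le N}=\pm\prod_{i<d}(t_d-t_i)\prod_{d=0}^{N-1}\lambda_d\,g(\lambda_d,\ldots,\lambda_{N-1}). \]
The left-hand side is the Vandermonde determinant $\prod_{i<d}(t_d-t_i)$ times the determinant of the coefficients of $1,\ldots,X^N$ in $\tilde c_0,\ldots,\tilde c_N$. As $\det B(n)=1$, the latter is unchanged when $\tilde c$ is replaced with $c$. It therefore equals
\[ c_0(0)F(L|_N)=\pm\lambda_0\cdots\lambda_{N-1}F(L|_N). \]
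Cancel the common factors and use $g(\lambda_{N-1})=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
By Proposition~\ref{prop:factor}, the condition in the theorem says that $F(H^\lambda|_m)\neq0$ for $1\le m\le N$. If it holds, uniqueness follows row by row from Lemma~\ref{lemma:extend}.

Otherwise take the greatest $m\le N$ with $F(H^\lambda|_m)=0$. By Lemma~\ref{lemma:extend} we can make an arbitrarily small non-zero change to the off-diagonal entries in row $m$ of $H^\lambda|_{m+1}$ while keeping the anti-diagonal eigenvalue property. If the change is small enough then, by continuity and the maximality of $m$, the same lemma supplies rows $m+1,\ldots,N$ in turn, each close to the corresponding row of $H^\lambda$. The resulting matrix has the global property and diagonal $\lambda$, and is not $H^\lambda$.
\end{proof}

\subsection{Non-negative matrices}

\begin{lemma}\label{lemma:nonzero}
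If $H^{(\lambda_0,\ldots,\lambda_m)}$ is non-negative and $\lambda_0>\cdots>\lambda_m>0$, then $g(\lambda_d,\ldots,\lambda_m)\neq0$ for $0\le d\le m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:entries},
\[ H^{(\lambda_d,\ldots,\lambda_m)}_{xy}=\binom xy\binom{x+d}{y+d}^{-1}H^\lambda_{x+d,y+d}\quad\text{for } y\le x. \]
So the hypotheses pass to $(\lambda_d,\ldots,\lambda_m)$, and we may assume that $d=0$.

Suppose that $Av=\lambda_0v$ with $v\neq0$, where $A$ is the matrix defining $g$. Let $C\subseteq\{1,\ldots,m\}$ be the set on which $|v_x|$ is greatest. We have
\[ \lambda_0v_x=\sum_{y=1}^xH^\lambda_{xy}v_{m+1-y},\qquad \lambda_0=\sum_{y=0}^xH^\lambda_{xy}. \]
Hence if $x\in C$ and $H^\lambda_{xy}>0$, then $y\ge1$ and $m+1-y\in C$. Let $x=\min C$. Since $H^\lambda_{x,x-1}=x(\lambda_{x-1}-\lambda_x)>0$, we have $x'=m+2-x\in C$. Since $H^\lambda_{x'x'}>0$, we then have $m+1-x'=x-1\in C$, a contradiction.
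\end{proof}

The hypothesis $\lambda_m>0$ is needed, as $g(2,1,0)=0$. A zero eigenvalue therefore requires a separate argument in the next proof.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The case $N=0$ is trivial. By induction we may suppose that $L|_N=H^\lambda|_N$ and $\lambda_0>\cdots>\lambda_{N-1}\ge0$.

Suppose that $\lambda_{N-1}>0$. Then $F(L|_N)\neq0$ by Proposition~\ref{prop:factor} and Lemma~\ref{lemma:nonzero}, so $L=H^\lambda$ by Lemma~\ref{lemma:extend}. In particular $L_{N,N-1}=N(\lambda_{N-1}-\lambda_N)$. Non-negativity and~\eqref{eq:nondeg} now give $\lambda_{N-1}>\lambda_N$.

It remains to rule out $\lambda_{N-1}=0$. Let $\epsilon$ be the bottom row of $(L-H^\lambda)J(n)$. Then $\epsilon_0=0$, and $\sum_z\epsilon_zc_z=0$ by~\eqref{eq:rankone}. Columns $0$ and $1$ of $LJ(n)$ now both vanish outside the bottom row, so $X^2$ divides $c_z$ for $z\ge2$. The coefficient of $X$ in $c_1$ is, up to sign, the minor of $L$ in rows $1,\ldots,N-1$ and columns $0,\ldots,N-2$.

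This minor is non-zero. Indeed, the left kernel of $H^\lambda|_N$ is spanned by the last row of $B(N)^{-1}$, whose entry in position $0$ is $\pm1$. So rows $1,\ldots,N-1$ of $H^\lambda|_N$ are linearly independent, and they vanish in column $N-1$.

It follows that $\epsilon_1=0$, that is, $L_{N,N-1}=H^\lambda_{N,N-1}=-N\lambda_N$. By non-negativity, $L_{N,N-1}=0$ and $\lambda_N=0=\lambda_{N-1}$. This contradicts~\eqref{eq:nondeg}.
\end{proof}

\section{Proofs of Corollary~\ref{cor:main} and Theorem~\ref{thm:global}}\label{sec:global}

In this section $\lambda$ is the diagonal of $H$ and $P=HJ(n)$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The `if' direction follows from Lemma~\ref{lemma:polya}. Conversely, Theorem~\ref{thm:rigid} applied to $H|_{\lfloor n/2\rfloor+1}$ gives $H_{x,x-1}=x(\lambda_{x-1}-\lambda_x)>0$ for $1\le x\le n/2$. Now $P_{x,n-x}=H_{x,x-1}$ and $P_{n-x,x}=H_{n-x,n-x-1}$. So by reversibility $H_{x,x-1}>0$ for all $x\in\{1,\ldots,N\}$. Hence $H=H^\lambda$ by Theorem~\ref{thm:rigid}. Since $H\neq I$, Theorem~\ref{thm:reversible}(i) completes the proof.
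\end{proof}

\begin{lemma}\label{lemma:tensor}
Let $k$ be odd and write $N=kQ+R$ with $0\le R<k$. For any $\kappa=(\kappa_0,\ldots,\kappa_Q)$, the matrix $H=(H^\kappa\otimes I_k)|_n$ has the anti-diagonal eigenvalue property. If $H^\kappa$ is binomially weighted then $H$ is reversible.
\end{lemma}

\begin{proof}
The involution $\star$ sends $kq+r$ to $k(Q-q)+(R-r)$ if $r\le R$, and to $k(Q-1-q)+(k+R-r)$ if $R<r<k$. So after reordering the states,
\[ P=\bigl(P^{(\kappa_0,\ldots,\kappa_Q)}\otimes J(R+1)\bigr)\oplus\bigl(P^{(\kappa_0,\ldots,\kappa_{Q-1})}\otimes J(k-1-R)\bigr). \]
This proves the claim about reversibility. The eigenvalues of $J(R+1)$ are $(-1)^r$ for $0\le r\le R$. As $k$ is odd, those of $J(k-1-R)$ are $(-1)^r$ for $R<r<k$. Hence the eigenvalues of $P$ are $(-1)^{q+r}\kappa_q=(-1)^{kq+r}\lambda_{kq+r}$ for $kq+r\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
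For the `if' direction, apply Lemma~\ref{lemma:tensor} to each $H|_m$. Conversely, the reversibility of $H|_{x+1}$, applied to the states $x$ and $x-y$, shows that
\begin{equation}\label{eq:toeplitz}
H_{xy}>0\iff H_{x-y,0}>0\qquad(0\le y\le x\le N).
\end{equation}
If $H_{x0}=0$ for all $x\ge1$ then $H=I$, and we take any odd $k\ge n$. Otherwise let $k\ge1$ be least with $H_{k0}>0$. By~\eqref{eq:toeplitz}, $H|_k=I$ and the last row of $H|_{k+1}$ is $(1-\mu,0,\ldots,0,\mu)$ with $0<\mu<1$. If $k$ were even, $H|_{k+1}J(k+1)$ would have trace $2-\mu$, whereas its eigenvalues would sum to $\mu$. So $k$ is odd, and $H|_{k+1}$ has the required form with $K=H^{(1,\mu)}$.

We continue by induction. Let $N=kQ+R>k$ with $0\le R<k$, and suppose that $H|_N=(H^\kappa\otimes I_k)|_N$, where $H^\kappa$ is binomially weighted of size $\lceil N/k\rceil$. If $R=0$, extend $\kappa$ by setting $\kappa_Q=\lambda_N$. Put $\widehat P=(H^\kappa\otimes I_k)|_nJ(n)$. This agrees with $P$ outside the bottom row, and its eigenvalues are given by Lemma~\ref{lemma:tensor}.

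Let $C$ be the set of states congruent to $0$ or $R$ modulo $k$. By~\eqref{eq:toeplitz}, $P_{Nz}>0$ only if $k$ divides $z$ or $z=N$. So $P$ and $\widehat P$ are block diagonal with respect to $C$ and its complement, and they have the same block on the complement.

\smallskip
\emph{Case $R=0$.} Here $P$ and $\widehat P$ have the same characteristic polynomial, and hence so do their blocks on $C$. Therefore the down-step matrix $K=(H_{kq,kq'})_{0\le q,q'\le Q}$ has the global anti-diagonal eigenvalue property. It is reversible, and $K_{q,q-1}>0$ for all $q\ge1$ by~\eqref{eq:toeplitz}. By Corollary~\ref{cor:main}, $K$ is binomially weighted, and $H=(K\otimes I_k)|_n$.

\smallskip
\emph{Case $R>0$.} The block of $\widehat P$ on $C$ is $P^\kappa\otimes J(2)$, with eigenvalues $\pm\kappa_0,\ldots,\pm\kappa_Q$. The eigenvalues of $P$ on $C$ are therefore obtained from this list by replacing $(-1)^N\kappa_Q$ with $(-1)^N\lambda_N$. Since $Q\ge1$, they include $-1$. By~\eqref{eq:toeplitz}, the walk can move in both directions along
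\[ 0,\ N,\ k,\ N-k,\ 2k,\ \ldots,\ kQ,\ R. \]
So it is irreducible on $C$, and periodic because of the eigenvalue $-1$. Hence $P_{xx}=0$ for all $x\in C$. Taking the trace gives $\lambda_N=\kappa_Q$.

Both $P$ and $\widehat P$ are reversible. Detailed balance along the displayed path, from $k$ onwards, shows that their reversing distributions are proportional on $C\setminus\{0,N\}$. Since $P_{Nz}=\pi_zP_{zN}/\pi_N$, their bottom rows are also proportional on this set. Each row has total $1-\lambda_N$ there. Hence $P=\widehat P$.
\end{proof}

\section{Reversible walks with repeated eigenvalues}\label{sec:examples}

We now prove Theorem~\ref{thm:sharp}.

\subsection{Small $n$}
It suffices to verify the hypothesis of Corollary~\ref{cor:main}. If $n=3$ and $H_{10}=0$, then state $1$ is absorbing. Let $n=4$. The traces of $H|_3J(3)$ and $HJ(4)$ give
\[ H_{20}=1-2\lambda_1+\lambda_2,\qquad H_{21}+H_{30}=1-\lambda_1+\lambda_2-\lambda_3. \]
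If $\lambda_1=1$, then the first equation forces $\lambda_2=1$, and the walk cannot leave $\{1,2\}$. If $\lambda_1=\lambda_2$ and $H_{21}=0$, then $H_{30}+H_{33}=1$, and the walk cannot leave $\{0,3\}$. So irreducibility implies~\eqref{eq:nondeg} for $x\le n/2$.

\subsection{Odd $n$}
Let $N\ge4$ be even. Let $H|_N=H^{(1,1/2,\ldots,1/2)}$, so that $H_{x0}=H_{xx}=\frac12$ for $0<x<N$. Define the bottom row by
\[ H_{N0}=H_{NN}=\tfrac14,\qquad H_{Ny}=\tfrac1{2(N-1)}\quad\text{for } 0<y<N. \]
Then $P=HJ(n)$ is reversible, with $\pi$ proportional to $\bigl(1,\frac4{N-1},\ldots,\frac4{N-1},4\bigr)$.

On the vectors that are constant on $\{1,\ldots,N-1\}$, the matrix $P$ acts as $P^{(1,1/2,1/4)}$, with eigenvalues $1,-\frac12,\frac14$. On the complementary space of vectors that vanish at $0$ and $N$ and have sum zero, it acts as $\frac12J(n)$, with trace zero. Hence $H$ has the global anti-diagonal eigenvalue property.

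The remaining claims follow from three observations, which will also apply for even $n$. The last row and column of $P$ are positive, so the walk is ergodic. The matrix $H$ is block triangular, and its diagonal blocks are scalar matrices with distinct scalars, so it is diagonalizable. Finally $H\neq I$ and $H$ has a zero on its subdiagonal, so by Theorem~\ref{thm:reversible}(i) it is not a binomial transform.

\subsection{Even $n$}
Let $N\ge5$ be odd. We alter the last two rows of a binomial transform, and rescale at the end to obtain a stochastic matrix. Let $P^0=P^{(\nu+\omega,\nu+\kappa,\nu,\ldots,\nu)}$, where $\nu,\omega,\kappa\in\R$. By~\eqref{eq:entries},
\begin{equation}\label{eq:base}
(P^0f)_x=\nu f_{x^\star}+\kappa xf_{N-1}+(\omega-\kappa x)f_N\quad\text{for } f\in\R^n.
\end{equation}
Take $\beta,\epsilon\in\R$ and put $r=1-\beta+2\epsilon$ and $v=1-\frac12\beta(N-2)$. Suppose that $\rho_2,\ldots,\rho_{N-2}$ are positive numbers such that
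\begin{equation}\label{eq:rho}
\rho_z=\rho_{z^\star},\qquad\sum_z\rho_z=\frac{2(2-\beta)}N,\qquad\sum_z\rho_z\bigl(z-\tfrac N2\bigr)^2=v.
\end{equation}
Then for all $p,q\in\R$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\sum_z\rho_z(p+qz)=(2-\beta)\bigl(\tfrac{2p}N+q\bigr),\\
\sum_z\rho_z(p+qz)\bigl(z-\tfrac N2\bigr)=qv.
\end{gathered}
\end{equation}
Define row vectors $\xi$ and $\eta$ as follows. The middle entry stands for all the positions $2\le z\le N-2$.
\begin{align*}
\xi&=\bigl(0,\ -1,\ \rho_zz,\ \beta,\ -1\bigr),\\
\eta&=\bigl(-1-\epsilon,\ (1+\beta)\epsilon,\ \rho_z(N(1+\epsilon)-rz),\ -(1+\beta)(1-\beta+\epsilon),\ \epsilon-\beta\bigr).
\end{align*}
Let $P^1=P^0+e_{N-1}\xi+e_N\eta$. Then $H^1=P^1J(n)$ is lower-triangular with diagonal
\[ (\nu+\omega,\ \nu+\kappa,\ \nu,\ \ldots,\ \nu,\ \nu-1,\ \nu-1-\epsilon). \]

\begin{lemma}\label{lemma:even}
The matrix $H^1$ has the global anti-diagonal eigenvalue property, and its rows sum to $\nu+\omega$.
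\end{lemma}

\begin{proof}
Let $V$ be the space of vectors that are affine functions of the position. The four outer entries of $\xi$ and of $\eta$ have sums $\beta-2$ and $-(1+\beta)(2-\beta)$, respectively. When weighted by $z-\frac N2$, they have sums $-v$ and $rv$. By~\eqref{eq:moments}, $\xi$ and $\eta$ therefore annihilate $V$. So $P^1$ agrees with $P^0$ on $V$. This gives the row sums, and the eigenvalues $\nu+\omega$ and $-(\nu+\kappa)$.

Let $V'=V+\langle e_0,e_1,e_{N-1},e_N\rangle$. By~\eqref{eq:base}, $V'$ is invariant, and $P^1$ acts on $\R^n/V'$ as $\nu J(n)$, with trace zero. On $V'/V$ it has the matrix
\[ \begin{pmatrix}
0&0&0&\nu\\
0&0&\nu&0\\
0&\nu-1&\beta&-1\\
\nu-1-\epsilon&(1+\beta)\epsilon&-(1+\beta)(1-\beta+\epsilon)&\epsilon-\beta
\end{pmatrix}. \]
The characteristic polynomial of this matrix is
\begin{multline*}
\bigl(X^2-(\epsilon-\beta)X-\nu(\nu-1-\epsilon)\bigr)\bigl(X^2-\beta X-\nu(\nu-1)\bigr)\\
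+(1+\beta)X\bigl(\epsilon\nu-(1-\beta+\epsilon)X\bigr),
\end{multline*}
which equals $(X^2-\nu^2)(X-\nu+1)(X+\nu-1-\epsilon)$. Hence $H^1$ has the anti-diagonal eigenvalue property.

Next, $H^1|_NJ(N)$ is the $N\times N$ version of $P^0$ with $(\xi_1,\ldots,\xi_N)$ added to its bottom row. This vector annihilates the space $V$ of affine vectors in $\R^N$, so the eigenvalues on $V$ are as before. Put $V''=V+\langle e_0,e_{N-1}\rangle$. The matrix on $V''/V$ is $\bigl(\begin{smallmatrix}0&\nu\\ \nu-1&-1\end{smallmatrix}\bigr)$, with eigenvalues $-\nu$ and $\nu-1$. The action on $\R^N/V''$ is that of $\nu J(N)$, with trace $\nu$. So $H^1|_N$ also has the property. The smaller top-left submatrices are binomial transforms.
\end{proof}

For large $N$ we need one more parameter, which comes from a left eigenvector vanishing at $N$. Assume that $\nu\ge1$ and $\kappa>0$, and put
\[ \zeta=\frac{\kappa(\nu-1)}{\nu+\kappa},\qquad s=\frac{\nu}{2\nu+\kappa},\qquad u=\bigl(0,\ -\zeta,\ \rho_z(Ns-z),\ \kappa,\ 0\bigr). \]

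\begin{lemma}\label{lemma:extra}
Let $P=P^1+\tau e_Nu$, where either $\tau=0$ or $\beta=-\kappa-\zeta$. Then the conclusions of Lemma~\ref{lemma:even} hold for $PJ(n)$.
\end{lemma}

\begin{proof}
Suppose that $\beta=-\kappa-\zeta$. Then $(2-\beta)s=1+\zeta$, and~\eqref{eq:moments} gives $\sum_zu_z=0$ and $\sum_zzu_z=-1$. By~\eqref{eq:base},
\[ uP^1=\nu uJ(n)+\kappa\bigl(\xi-e_{N-1}^{\mathrm t}+e_N^{\mathrm t}\bigr)=-(\nu+\kappa)u. \]
The last equality follows from the definition of $s$ in the middle positions, and from the values of $\zeta$ and $\beta$ in positions $1$ and $N-1$. As $u_N=0$, we get $u\adj(XI-P^1)e_N=0$. By~\eqref{eq:rankone}, $P$ and $P^1$ have the same characteristic polynomial. As $u_0=0$, they also have the same anti-diagonal.
\end{proof}

We now impose reversibility. Take $\pi_1=\zeta$, $\pi_z=\rho_z$ for $2\le z\le N-2$, and $\pi_{N-1}=\kappa$. Then detailed balance for $P$ holds among the states $1,\ldots,N-1$. State $0$ is adjacent only to $N$, and this pair determines $\pi_0$. With $\pi_N=1/w$, the remaining equations hold provided that
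\begin{gather}
w\omega=N(1+\epsilon+s\tau),\qquad w\kappa=1-\beta+2\epsilon+\tau,\label{eq:A}\\
N\kappa-(1+\beta)(1-\beta+\epsilon)+\kappa\tau=w\kappa\bigl(\omega-(N-1)\kappa-1\bigr),\label{eq:B}\\
(1+\beta)\epsilon-\zeta\tau=w\zeta(\omega-\kappa).\label{eq:C}
\end{gather}
These come from pairing $N$ with the middle states, with $N-1$ and with $1$, respectively. Suppose also that $0<\epsilon<\nu-1$ and that
\begin{equation}\label{eq:positive}
\kappa,\quad w,\quad(N-1)\kappa+\beta,\quad\omega-(N-1)\kappa-1,\quad\omega-N\kappa+\epsilon-\beta
\end{equation}
are all positive. The last three are $P_{N-1,N-1}$, $P_{N-1,N}$ and $P_{NN}$. Then $\pi$ is strictly positive, $P$ is non-negative with positive last row and column, and $PJ(n)$ has a zero in position $(3,2)$. By the observations made for odd $n$, the matrix $P/(\nu+\omega)$ is the required example. It remains to choose the parameters.

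\subsubsection*{Case $N=5$}
Take $\tau=0$, $\beta=\frac47$ and $\rho_2=\rho_3=\frac27$, so that~\eqref{eq:rho} holds. For small $\epsilon>0$, equations~\eqref{eq:A} and~\eqref{eq:B} are solved by
\[ \kappa=\frac{4-7\epsilon}{7(4+7\epsilon)},\qquad w=\frac{3+14\epsilon}{7\kappa},\qquad\omega=\frac{5(1+\epsilon)}w. \]
Equation~\eqref{eq:C} then determines $\zeta$, and hence $\nu=\kappa(1+\zeta)/(\kappa-\zeta)$. As $\epsilon\to0$, the quantities in~\eqref{eq:positive} tend to $\frac17$, $3$, $\frac87$, $\frac2{21}$ and $\frac8{21}$. Moreover $\zeta/\epsilon\to\frac{11}{32}$, so $(\nu-1)/\epsilon\to\frac{11}4$. All the conditions therefore hold for small $\epsilon>0$.

\subsubsection*{Case $N\ge9$}
Take $\kappa=2/N$ and $\beta=-\kappa-\zeta$, with $\nu$ slightly greater than $1$. Positive solutions of~\eqref{eq:rho} exist whenever the prescribed variance $Nv/(4-2\beta)$ lies strictly between $\frac14$ and $\frac14(N-4)^2$. At $\nu=1$ this variance is $N(N-1)/(2N+2)$, which is in the required range because $N\ge9$.

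Use~\eqref{eq:A} to eliminate $w\omega$ and $w\kappa$ from~\eqref{eq:B} and~\eqref{eq:C}. This leaves two linear equations for $\epsilon$ and $\tau$, with coefficients continuous in $\nu$. At $\nu=1$ we have $\zeta=0$ and $s=1/(2+\kappa)$. Equation~\eqref{eq:C} is then $(1-\kappa)\epsilon=0$, and~\eqref{eq:B} reduces to $(3-2s)\tau=-2(1+\kappa)$. So the system is non-singular near $\nu=1$, and at $\nu=1$ it gives
\[ \epsilon=0,\qquad w=\frac{1+\kappa}{4+3\kappa},\qquad\omega=\frac{N(2+\kappa)}{1+\kappa}>N. \]
Hence the quantities in~\eqref{eq:positive} are positive for $\nu$ near $1$. Finally, \eqref{eq:A} and~\eqref{eq:C} give $(1+\beta)\epsilon=\zeta(w\omega-r)$, and so
\[ \lim_{\nu\to1}\frac{\epsilon}{\nu-1}=\frac1{1-\kappa^2}\Bigl(\frac{4+2\kappa}{4+3\kappa}-\kappa-\kappa^2\Bigr). \]
Since $0<\kappa\le\frac29$, this limit lies strictly between $0$ and $1$. Thus $0<\epsilon<\nu-1$ for $\nu$ slightly greater than $1$. This completes the proof of Theorem~\ref{thm:sharp}.

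\end{document}
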